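\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\PKber}{\mathsf{P}^1_K}

\begin{document}

\title{A short proof of the existence of irrational Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier found the exact diameter of certain wandering domains in Benedetto's family of non-Archimedean polynomials, and deduced that a Fatou component can be an irrational disk.
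We give a short, self-contained proof of these results.
The parameter is obtained from a derivative computed along one orbit, and the diameter from a scalar recursion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a nontrivial ultrametric norm $|\cdot|$, whose residue characteristic $p$ is positive.
Its value group $|K^\times|$ is a dense subgroup of $\R_{>0}$.
It is also \emph{divisible}: it contains the positive roots of all orders of each of its elements.
A disk $\{z\in K : |z-x|<r\}$ is called \emph{rational} when $r\in|K^\times|$, and \emph{irrational} when $r\notin|K^\times|$.

A polynomial over $K$ of degree at least two acts on the Berkovich projective line $\PKber$, and its Fatou components are taken in that space.
We use the same words for a disk of $\PKber$ and for its trace in $K$.
A Fatou component is \emph{wandering} if its iterates are pairwise disjoint.
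It is then \emph{nontrivial} if none of its points is asymptotic to a periodic orbit in $\PKber$.
General references are \cite{BR10,Ben19,Riv03}.

Our purpose is to give a simpler proof of the following two theorems of Rivera-Letelier \cite{Riv25}, and of the diameter formula behind them.

\begin{theoalph}[Irrational components]\label{t:A}
For every divisible group $\sD$ with $|K^\times|\subseteq\sD\subsetneq\R_{>0}$, some polynomial over $K$ has a Fatou component that is a disk whose diameter does not belong to $\sD$.
Thus, if $|K^\times|\ne\R_{>0}$, some Fatou component is an irrational disk.
\end{theoalph}

\begin{theoalph}[Rational components]\label{t:B}
Some polynomial over $K$ has a rational disk as a nontrivial wandering Fatou component.
\end{theoalph}

Complex rational maps have no wandering Fatou components, by Sullivan's theorem \cite{Sul85}.
Benedetto \cite{Ben02,Ben06} discovered nontrivial ones over $K$, in the family $az^p+(1-a)z^{p+1}$.
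His method was extended to perturbations of this family by Fern\'andez Lamilla \cite{Fer05}, to quadratic rational maps by Nopal-Coello \cite{Nop24}, and to entire maps by Esparza-Amador and Kiwi \cite{EK21}.
Trucco \cite{Tru15} found examples of a different kind, which do not rely on wild ramification.
Benedetto's method exhibits a small disk inside a wandering component.
The Main Theorem of \cite{Riv25}, recalled in \S\ref{s:main}, determines the whole component for a family of itineraries.

\subsection{Strategy and organization}
In \S\ref{s:main} we state the Main Theorem and deduce Theorems~\ref{t:A} and~\ref{t:B}.
After the preliminaries in \S\ref{s:prelim}, its proof has two independent parts.

The first part (\S\ref{s:realization}) finds a parameter and a point with a given itinerary.
In \cite{Ben06,Fer05,Riv25} this is done by comparing orbits for two different parameters, to show that certain maps are univalent on parameter disks whose radii must be tracked.
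We need no univalence.
Nested parameter balls with the right itinerary exist for formal reasons, and the derivative at a single parameter bounds their radii.

The second part (\S\ref{s:diameter}) finds the diameter.
We measure the radius of a ball centered at $z$ on a logarithmic scale with origin at $|z|^{p/(p-1)}$.
On this scale the polynomial acts, for $|z|<1$, by the fixed map $w\mapsto\max\{w,pw\}-1$.
The resulting recursion is solved by one series.
This replaces the two technical lemmas and the double induction of \cite[\S5.1]{Riv25}.

Several ideas are borrowed.
The plan of fixing a point and moving the parameter is Benedetto's, as is the observation that a long stay near $0$ erases the earlier dependence on the parameter.
Nested parameter pieces are familiar from the work of Branner and Hubbard \cite{BH92} and, over ultrametric fields, of Kiwi \cite{Kiw06}.
From \cite{Riv25} come the choice of itineraries, the threshold $|z|^{p/(p-1)}$, the argument that larger balls escape, and the splitting of digits in the proof of Theorem~\ref{t:A}.
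No result of these papers is assumed; we use only the standard facts stated in \S\ref{s:prelim}.

\section{Main Theorem}\label{s:main}

Write $B(z,r)=\{y\in K : |y-z|\le r\}$ for the \emph{ball} of center $z$ and radius $r>0$, and put
\[
\cO=B(0,1),\qquad U_0=\{z\in K : |z|<1\},\qquad U_1=\{z\in K : |z-1|<1\}.
\]
We consider the polynomials
\[
P_a(z)=az^p+(1-a)z^{p+1},\qquad a\in\cA=\{a\in K : |a|>1,\ |ap^{p-1}|\le1\}.
\]
The set $\cA$ is nonempty because $|p|<1$.
The \emph{filled Julia set} $\cK(P_a)$ consists of the points of $K$ with bounded orbit.
It lies in $U_0\cup U_1$ (Lemma~\ref{l:basic}), so each of its points $x$ has an \emph{itinerary} $\theta_0\theta_1\ldots$, defined by $P_a^n(x)\in U_{\theta_n}$.
A ball contained in $\cK(P_a)$ is a \emph{component} of $\cK(P_a)$ if no concentric ball of larger radius is contained in $\cK(P_a)$.
We call a component $B(x,r)$ a \emph{nontrivial wandering component} if its iterates are pairwise disjoint and the open disk of $\PKber$ with center $x$ and radius $r$ is a nontrivial wandering Fatou component.

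The itineraries of interest have the form
\begin{equation}\label{e:itinerary}
\theta=0^{m_0}\,1^{M_0}\,0^{m_1}\,1^{M_1}\ldots,
\end{equation}
where the exponents are positive integers and indicate repetition.
We write $N_k=\sum_{i<k}(m_i+M_i)$ for the time at which the block $0^{m_k}$ begins.
Finally, put
\[
q=(p-1)(2p^2-2p-1),\qquad \kappa=\frac{p^{2p-2}}{p^{2p-1}-p+1},\qquad \gamma=p^{-2(p-1)^3}.
\]

\begin{maintheo}[\cite{Riv25}]
Let $0=\ell_0<\ell_1<\cdots$ be integers, and put $L_s=(p-1)^2\ell_s$.
For $L_s\le k<L_{s+1}$, define
\begin{equation}\label{e:mM}
M_{k-1}=2k+(2p-3)\ell_s,\qquad m_k=(p-1)M_{k-1}+2p+1,
\end{equation}
so that $M_{-1}=0$ and $m_0=2p+1$.
Put
\begin{equation}\label{e:t}
t=-\frac{p}{(p-1)^2}+\frac{p^{2p-1}-p+1}{(p-1)^2\,p^{2p+1}\,(p^{2p-2}-1)}\sum_{s\ge0}\frac{1-\kappa\gamma^{\ell_{s+1}-\ell_s}}{p^{q\ell_s+s}}.
\end{equation}
For each $a_0\in\cA$ there are $a\in\cA$ with $|a-a_0|=|a_0|^{1-M_0}$, and $x\in\cK(P_a)$ with itinerary \eqref{e:itinerary}, such that $B(x,|a|^t)$ is a nontrivial wandering component of $\cK(P_a)$.
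\end{maintheo}

Here $|a|=|a_0|$, since $M_0\ge2$.
For $\ell_s=s$ the series in \eqref{e:t} is geometric, so $t\in\Q$ and $|a|^t\in|K^\times|$.
This gives Theorem~\ref{t:B}.

\begin{proof}[Proof of Theorem~\ref{t:A} from the Main Theorem]
Fix $a_0\in\cA$.
The set $V=\{u\in\R : |a_0|^u\in\sD\}$ is a proper $\Q$-subspace of $\R$.
It is therefore enough to show that the numbers \eqref{e:t} span $\R$ over $\Q$.

Given a sequence $\beta=(\beta_n)_{n\ge0}$ in $\{0,1\}$, take $\ell_{2n}=3n$ and $\ell_{2n+1}=3n+1+\beta_n$, and let $t(\beta)$ be the resulting value of $t$.
The terms $s=2n$ and $s=2n+1$ of the series add up to $g(1+\beta_n)h^{-n}$, where
\[
h=p^{3q+2},\qquad g(i)=1-\kappa\gamma^i+p^{-qi-1}(1-\kappa\gamma^{3-i}).
\]
Since $1/p<\kappa<1$, $1-\gamma\ge1/p$, and $q\ge2(p-1)^3+1$, we have
\[
g(2)-g(1)>\kappa\gamma(1-\gamma)-p^{-q-1}>0.
\]
Hence $t(\beta)-t(0)=c\sum_n\beta_nh^{-n}$ for a nonzero rational number $c$ independent of $\beta$.
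Every digit in base $h$ is a sum of $h-1$ zeros and ones.
So every number in $[0,1)$ is a sum of $h-1$ numbers of the form $\sum_n\beta_nh^{-n}$, and the span is $\R$.
\end{proof}

\section{Preliminaries}\label{s:prelim}

Two balls that meet are nested.
If $f$ is a nonconstant polynomial and $f(z+y)=\sum_ic_iy^i$, the Newton polygon gives
\begin{equation}\label{e:image}
f(B(z,r))=B\Bigl(f(z),\ \max_{i\ge1}|c_i|r^i\Bigr);
\end{equation}
see \cite[Chapter~3]{Ben19}.
In particular, if $|f(z)|\le1$, then some ball centered at $z$ is mapped onto $\cO$.
If $f(B(z,r))=\cO$, then $|f'(z)|\,r\le1$.

The residue field of $K$ is infinite, so $\cO\not\subseteq U_0\cup U_1$.
A ball that meets both $U_0$ and $U_1$ contains $\cO$.
Thus \emph{a ball contained in $U_0\cup U_1$ lies in $U_0$ or in $U_1$}.

For a parameter $a\in\cA$, put
\[
A=|a|,\qquad \rho=A^{-1/(p-1)},\qquad \rho_m=\rho^{1-p^{-m}}\quad(m\ge0).
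\]
Then $|p|\le\rho<\rho_m\le\rho_0=1$ and $A\rho_{m+1}^p=\rho_m$.

\begin{lemm}\label{l:basic}
Let $a\in\cA$ and $z\in K$.
\begin{enumerate}
\item If $z\notin U_0\cup U_1$, then $|P_a(z)|=A|z|^{p+1}>1$.
Hence $\cK(P_a)\subseteq U_0\cup U_1$, and $|P_a^n(z)|\le1$ implies $P_a^j(z)\in U_0\cup U_1$ for all $j<n$.
\item If the first $m$ points of the orbit of $z$ are in $U_0$ and the next one is in $U_1$, then $|z|=\rho_m$.
\item If $|p|<|z|\le1$ and $0<r\le1$, then $|P_a'(z)|=A|z|^p$ and
\begin{equation}\label{e:radius}
P_a(B(z,r))=B\bigl(P_a(z),\ A\max\{|z|^pr,\ r^p\}\bigr).
\end{equation}
\item Both $P_a(U_0)$ and $P_a(U_1)$ contain $\cO$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $P_a(z)=z^p(z+a(1-z))$.
Outside $U_0\cup U_1$ we have $|1-z|=|z|\ge1$, which gives (1).
On $U_0$ we have $|P_a(z)|=A|z|^p$, which gives (2).

For (3), the Taylor coefficients of $P_a$ at $z$ are
\[
c_i=a\tbinom{p}{i}z^{p-i}+(1-a)\tbinom{p+1}{i}z^{p+1-i},\qquad 1\le i\le p+1.
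\]
If $i\ne p$, then $|\binom pi|\le|p|<|z|$.
So $|c_i|\le A|z|^{p+1-i}$, with equality for $i=1$, and
\[
|c_i|r^i\le Ar\max\{|z|,r\}^p\le A\max\{|z|^pr,r^p\}.
\]
Also $|c_p|\le A$, with equality if $|z|<1$; and if $|z|=1$, then $r^p\le|z|^pr$.
So \eqref{e:radius} follows from \eqref{e:image}.

For (4), \eqref{e:image} shows that $B(0,\rho_1)$ is mapped onto $\cO$, and \eqref{e:radius} shows the same for $B(1,1/A)$.
\end{proof}

The Berkovich line enters only in the next lemma.
We use the following standard facts about a polynomial of degree at least two \cite{BR10,Ben19}.
The set $\mathsf K$ of points of $\PKber\setminus\{\infty\}$ with bounded orbit is compact, its boundary is the Julia set, and the image of a Fatou component is a Fatou component.

\begin{lemm}\label{l:fatou}
Let $a\in\cA$, and let $B(x,r)$ be a component of $\cK(P_a)$.
If the itinerary of $x$ is not eventually periodic, then $B(x,r)$ is a nontrivial wandering component.
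\end{lemm}

\begin{proof}
Let $\mathsf D\subset\mathsf B$ be the open and closed disks of $\PKber$ with center $x$ and radius $r$.
Let $\zeta_u\in\PKber$ be the supremum norm on $B(x,u)$.
The iterates of $P_a$ are bounded by $1$ on $B(x,r)$, so $\mathsf B\subseteq\mathsf K$.
For $u>r$ they are not uniformly bounded on $B(x,u)$, so $\zeta_u\notin\mathsf K$.
Letting $u$ decrease to $r$ shows that $\zeta_r$ is in the Julia set.
The set $\mathsf D\subseteq\mathsf K$ is open and connected, with boundary $\{\zeta_r\}$, so it is a Fatou component.

The proof of Lemma~\ref{l:basic}(1) applies to seminorms.
So $\mathsf K$ is covered by the two disjoint open disks of $\PKber$ corresponding to $U_0$ and $U_1$.
Itineraries are thus defined on $\mathsf K$, and each symbol is locally constant.
As $\mathsf B$ is connected, all its points have the itinerary of $x$.
This itinerary would be eventually periodic if two iterates of $\mathsf B$ met, or if a point of $\mathsf B$ were asymptotic to a periodic orbit.
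\end{proof}

\section{Realization of itineraries}\label{s:realization}

In this section $\theta$ is any sequence of the form \eqref{e:itinerary} such that, with $M_{-1}=0$,
\begin{equation}\label{e:admissible}
m_k\ge(p-1)M_{k-1}+2\ \text{ for all }k\ge0,\qquad\text{and}\qquad M_k\to\infty.
\end{equation}

\begin{prop}\label{p:realization}
The parameters $a$ for which some point of $\cK(P_a)$ has itinerary $\theta$ are dense in $\cA$.
\end{prop}

Given $x\in K$, we regard $f_n(a)=P_a^n(x)$ as a polynomial in $a$.
The proof needs one estimate.

\begin{lemm}\label{l:derivative}
If $a\in\cA$, $k\ge0$, and $f_j(a)\in U_{\theta_j}$ for all $j<N_{k+1}$, then $|f_{N_{k+1}}'(a)|=A^{M_k-1}$.
\end{lemm}

\begin{proof}
Put $z_j=f_j(a)$ and $v_j=A|f_j'(a)|$.
The chain rule gives $f_{j+1}'(a)=P_a'(z_j)f_j'(a)+z_j^p(1-z_j)$.
So, by Lemma~\ref{l:basic}(2) and (3), for $j<N_{k+1}$,
\begin{equation}\label{e:v}
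v_{j+1}\le A|z_j|^p\max\{v_j,|1-z_j|\},\quad\text{with equality if }v_j\ne|1-z_j|.
\end{equation}
As $v_0=0$, it suffices to show, for $0\le i\le k$, that $v_{N_i}\le A^{M_{i-1}}$ implies $v_{N_{i+1}}=A^{M_i}$.

Put $m=m_i$.
Along the block $0^m$ we have $|1-z_j|=1$, and the factor $A|z_j|^p$ takes in turn the values $\rho_{m-1},\dots,\rho_1,1$.
Since $p^{-1}+\dots+p^{1-m}<1$, condition \eqref{e:admissible} gives
\[
\rho_1\cdots\rho_{m-1}<\rho^{m-2}\le A^{-M_{i-1}}.
\]
So the first $m-1$ steps yield
\[
v_{N_i+m-1}\le\max\{\rho_1,\ \rho_1\cdots\rho_{m-1}\,v_{N_i}\}<1,
\]
and the equality case of \eqref{e:v} gives $v_{N_i+m}=1$.
Along the block $1^{M_i}$ we then have $|1-z_j|<1\le v_j$ and $|z_j|=1$, so each step multiplies $v_j$ by $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:realization}]
Let $b\in\cA$ and $0<\varepsilon<1$.
Every $a\in B(b,\varepsilon)$ has norm $A=|b|$, and so is in $\cA$.
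Choose $k$ with $A^{1-M_k}\le\varepsilon$, and put $N=N_{k+1}$.
Taking successive preimages of $0$ with Lemma~\ref{l:basic}(4), we find $x$ such that $f_N(b)=0$ and $f_j(b)\in U_{\theta_j}$ for all $j<N$.
We construct balls $B(b,\varepsilon)\supseteq D_N\supseteq D_{N+1}\supseteq\cdots$ such that
\begin{equation}\label{e:pieces}
f_n(D_n)=\cO\qquad\text{and}\qquad f_j(D_n)\subseteq U_{\theta_j}\ \text{ for all }j<n.
\end{equation}
Note that the first condition forces $f_j(D_n)\subseteq U_0\cup U_1$ for $j<n$, by Lemma~\ref{l:basic}(1).
As $f_j(D_n)$ is a ball or a point, the second condition then needs to be checked at only one point of $D_n$.

By Lemma~\ref{l:derivative}, $|f_N'(b)|=A^{M_k-1}$.
So $f_N$ maps onto $\cO$ a ball $D_N$ centered at $b$ of radius at most $\varepsilon$, and \eqref{e:pieces} holds for $n=N$.
Given $D_n$, choose $c,c'\in D_n$ with $f_n(c)=\theta_n$ and $f_n(c')\notin U_0\cup U_1$.
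The points $0$ and $1$ are fixed, so $f_{n+1}(c)=\theta_n$, whereas $|f_{n+1}(c')|>1$.
Hence $f_{n+1}$ is nonconstant, and it maps some ball $D_{n+1}$ centered at $c$ onto $\cO$.
This ball omits $c'$, so it lies in $D_n$.
It satisfies \eqref{e:pieces}, as one checks at $c$.

For $i\ge k$, Lemma~\ref{l:derivative} at the center of $D_{N_{i+1}}$ shows that this ball has radius at most $A^{1-M_i}$.
The radii therefore tend to $0$.
Since $K$ is complete, the balls have a common point $a$, and the itinerary of $x$ for $P_a$ is $\theta$.
\end{proof}

\section{The diameter of a wandering domain}\label{s:diameter}

For $a\in\cA$, $m\ge0$, and $w\in\R$, put
\[
R_m(w)=\rho_m^{p/(p-1)}\rho^{-w}.
\]
The following criterion identifies the component containing a point with any itinerary of the form \eqref{e:itinerary}, provided a certain recursion has a suitable solution.

\begin{prop}\label{p:diameter}
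Let $a\in\cA$, and let $x\in\cK(P_a)$ have itinerary \eqref{e:itinerary}.
Suppose that $(w_k)_{k\ge0}$ is a sequence in $(-\infty,1/p]$, with $w_k\ge0$ for infinitely many $k$, such that
\begin{equation}\label{e:recursion}
w_{k+1}=\max\{w_k,pw_k\}+(p-1)M_k-m_k+\frac{p-p^{1-m_{k+1}}}{p-1}
\end{equation}
for all $k\ge0$.
Then $B(x,R_{m_0}(w_0))$ is a component of $\cK(P_a)$.
\end{prop}

\subsection{Proof of Proposition~\ref{p:diameter}}
Let $m\ge1$ and $w\le1/p$.
Then $R_m(w)\le R_1(1/p)=\rho^{1-1/p}<1$.
By \eqref{e:radius}, a ball of radius $R_m(w)$ whose center has norm $\rho_m$ is mapped onto a ball of radius
\begin{equation}\label{e:step}
A\rho_m^{p^2/(p-1)}\rho^{-\max\{w,pw\}}=R_{m-1}(\max\{w,pw\}-1).
\end{equation}
The equality holds because $\rho_m^p=\rho_{m-1}/A$ and $A^{1-p/(p-1)}=\rho$.

Put $B=B(x,R_{m_0}(w_0))$ and $z_n=P_a^n(x)$, and let $r_n$ be the radius of $P_a^n(B)$.
We claim that $r_{N_k}=R_{m_k}(w_k)$ for all $k$.
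Assume this for some $k$, and put $w^*=\max\{w_k,pw_k\}\le1$.
We apply \eqref{e:step} along the block $0^{m_k}$, using Lemma~\ref{l:basic}(2).
The first step replaces $w_k$ by $w^*-1\le0$, and each later step subtracts $1$.
Hence $r_{N_k+m_k}=\rho^{m_k-w^*}$.
Along the block $1^{M_k}$, each step multiplies the radius by $A$ as long as the radius is at most $1$, by \eqref{e:radius}.
This proviso holds throughout, because \eqref{e:recursion} says precisely that
\[
A^{M_k}\rho^{m_k-w^*}=R_{m_{k+1}}(w_{k+1}),
\]
and this number is less than $1$.
The claim follows by induction.
In particular $P_a^{N_k}(B)\subseteq\cO$ for all $k$, so $B\subseteq\cK(P_a)$.

Suppose that a concentric ball of larger radius were contained in $\cK(P_a)$.
Write the radius of its $n$-th iterate as $\lambda_nr_n$, so that $\lambda_0>1$ and $\lambda_nr_n\le1$.
Formula \eqref{e:radius} gives $\lambda_{n+1}\ge\lambda_n$ for all $n$, and $\lambda_{n+1}=\lambda_n^p$ whenever $r_n\ge|z_n|^{p/(p-1)}$.
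The last inequality holds at each of the infinitely many times $n=N_k$ with $w_k\ge0$.
Hence $\lambda_n\to\infty$.
But at those times $\lambda_n\le1/r_n\le\rho^{-p/(p-1)}$, a contradiction.
\qed

\subsection{Proof of the Main Theorem}
The sequences \eqref{e:mM} are strictly increasing and satisfy \eqref{e:admissible}.
By Proposition~\ref{p:realization}, there is $a\in\cA$ at distance less than $|a_0|^{1-M_0}$ from $a_0+a_0^{1-M_0}$ for which some $x\in\cK(P_a)$ has itinerary \eqref{e:itinerary}.
Then $|a-a_0|=|a_0|^{1-M_0}$.
The itinerary is not eventually periodic, so by Lemma~\ref{l:fatou} it remains to show that $B(x,A^t)$ is a component of $\cK(P_a)$.

For $L_s\le k<L_{s+1}$, put $d_k=k-L_s$.
Then $M_{k-1}=2k+(2p-3)(k-d_k)/(p-1)^2$, and so
\[
(p-1)M_k-m_k+\frac{p}{p-1}=-\frac{2p-3}{p-1}\,(d_{k+1}-d_k).
\]
Thus \eqref{e:recursion} reads
\begin{equation}\label{e:recursion2}
(p-1)w_{k+1}+(2p-3)d_{k+1}=(p-1)\max\{w_k,pw_k\}+(2p-3)d_k-p^{1-m_{k+1}}.
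\end{equation}
Put $\mu_k=p$ if $d_k=0$ and $\mu_k=1$ otherwise, and define
\[
e_k=\sum_{j>k}\frac{p^{1-m_j}}{\mu_k\cdots\mu_{j-1}},\qquad w_k=\frac{e_k-(2p-3)d_k}{p-1}.
\]
The $m_j$ are distinct integers, all at least $5$, so $0<e_k<1/2$.
Hence $w_k\le1/p$, and $w_k\ge0$ exactly when $d_k=0$, which happens infinitely often.
It follows that $\max\{w_k,pw_k\}=\mu_kw_k$.
Since $\mu_kd_k=d_k$, equation \eqref{e:recursion2} reduces to $e_{k+1}=\mu_ke_k-p^{1-m_{k+1}}$, which is clear from the definition of $e_k$.

By Proposition~\ref{p:diameter}, the ball centered at $x$ of radius $R_{m_0}(w_0)=A^{\tau}$ is a component of $\cK(P_a)$, where
\[
(p-1)^2\tau=-p+p^{1-m_0}+e_0=-p+\sum_{j\ge0}\frac{p^{1-m_j}}{\mu_0\cdots\mu_{j-1}}.
\]
To see that $\tau=t$, fix $s$ and put $n=L_{s+1}-L_s$ and $y=p^{-2(p-1)}$, so that $y^n=\gamma^{\ell_{s+1}-\ell_s}$.
For $j=L_s+i$ with $0\le i<n$, we have $m_j=q\ell_s+2(p-1)i+2p+1$.
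The product $\mu_0\cdots\mu_{j-1}$ equals $p^s$ if $i=0$, and $p^{s+1}$ otherwise.
These $n$ terms therefore add up to
\[
\frac{p+y+y^2+\dots+y^{n-1}}{p^{q\ell_s+s+2p+1}}
=\frac{p^{2p-1}-p+1}{p^{2p+1}(p^{2p-2}-1)}\cdot\frac{1-\kappa y^n}{p^{q\ell_s+s}}.
\]
Summing over $s$ gives \eqref{e:t}.
\qed

\end{document}
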